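\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{predl}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\cD}{{\cal D}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\bi}{{\bf i}}
\newenvironment{pf}{\noindent\emph{Proof.} }{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Classification of Integrable Two-Dimensional Hydrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the two-dimensional Hamiltonian equations $\p_t\omega=\{J(D)\omega,\omega\}$
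that have a conservation law besides the energy and the Casimir functions. The symbol $J$
is an arbitrary even meromorphic function. The conservation laws are polynomial in $\omega$,
have any degree, and may be nonlocal, with meromorphic kernels. Such a law exists in exactly
two cases. In the first one $J$ is a Weierstrass function of a linear form, possibly
degenerate. This is the elliptic hydrodynamics of Khesin, Levin and Olshanetsky. In the
second one $J$ is a ratio of two linear forms, and the equation is a continuous Manakov top.
In both cases there is a new conservation law in every degree $n\geq3$. In particular, no real
symbol that is finite away from the origin has one. The proof turns a conservation law into
an operator commuting with the Rayleigh operator of a shear flow, and then compares the zeros
and the poles of its coefficients near the Couette flow.
\end{abstract}

{\small\tableofcontents}

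\section{Introduction}

The purpose of this paper is to decide which models of a two-dimensional ideal fluid are
integrable. We consider the Euler--Arnold equations on the group of area-preserving
diffeomorphisms whose inertia operator is a Fourier multiplier. Two families of multipliers
are known to give integrable equations. We prove that, among meromorphic symbols, a single
additional polynomial conservation law forces the multiplier to belong to one of them.

\subsection{Euler--Arnold tops in two dimensions}

Let $\omega=\sum_kS_ke^{ik\cdot{\bf x}}$ be a function of two variables, and let $J(D)$
multiply $S_k$ by $J(k)$, where $J(-k)=J(k)$. The equation
\begin{equation}\label{eom}
\p_t\omega=\{J(D)\omega,\omega\}\,,\qquad \{u,v\}=\p_1u\,\p_2v-\p_2u\,\p_1v\,,
\end{equation}
is the Euler--Arnold equation \cite{Ar} with the energy $\frac12\sum_kJ(k)S_kS_{-k}$.
In Fourier modes it reads
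\begin{equation}\label{G}
\p_tS_k=\frac12\sum_{k'+k''=k}G(k',k'')S_{k'}S_{k''}\,,\qquad
G(k,k')=(k\times k')\bigl(J(k')-J(k)\bigr)\,.
\end{equation}
The symbols
\begin{equation}\label{ex}
\frac1{|k|^2}\,,\qquad\frac1{|k|^2+\lambda^2}\,,\qquad\frac1{|k|^2(1+\lambda^2|k|^2)}\,,
\qquad\frac{\coth\lambda|k|}{|k|}
\end{equation}
give the Euler, Hasegawa--Mima (without drift), Euler-$\alpha$ and finite-depth surface
quasi-geostrophic equations. All of them extend to meromorphic functions on $\mC^2$.

The first integrable family was constructed by Khesin, Levin and Olshanetsky \cite{KLO}:
\begin{equation}\label{ell}
\boxed{J(k)=\alpha+\beta\,\wp(\ell(k))}
\end{equation}
Here $\ell\neq0$ is a complex linear form and $\beta\neq0$. We allow $\wp$ to be the
Weierstrass function or its trigonometric or rational degeneration (see the Appendix).
The equation has a Lax pair with a spectral parameter, and it is bihamiltonian \cite{KLO}.
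The trigonometric Lax pair can be found in \cite{AALOZ}. The second family is
\begin{equation}\label{man}
\boxed{J(k)=\frac{\ell'(k)}{\ell(k)}}
\end{equation}
with independent linear forms $\ell,\ell'$. It is a continuous analogue of the Manakov top
\cite{Man}. Infinite-dimensional tops of this kind go back to \cite{Wa,HOT}.

For the rigid body there is a converse statement: Haine \cite{Ha} characterized the Manakov
tops among generic diagonal tops on ${\rm so}(N)$ by algebraic complete integrability. As far
as we know, no converse of any kind was available for (\ref{eom}). Even for the first symbol
in (\ref{ex}) non-integrability is listed as an open problem in \cite[Problem 26]{KMS}, see
also \cite{Se}. The Casimir functions are classified in \cite{IK}, and the local conservation
laws of the three-dimensional Euler equation in \cite{Sh}. The two-dimensional Euler equation
has Lax representations \cite{Li,Mo1} and conservation laws that involve auxiliary nonlocal
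fields \cite{Mo2}. These results concern one given equation, and they do not single out the
families (\ref{ell}) and (\ref{man}).

\subsection{Polynomial conservation laws}

We describe conservation laws by their Fourier kernels, as in the theory of Zakharov and
Schulman \cite{ZS} and in the symbolic approach to classification \cite{MN}. Put
$$
Z_n=\{(k_1,\ldots,k_n)\in(\mC^2)^n\,|\,k_1+\ldots+k_n=0\}\,,\qquad k_I=\sum_{i\in I}k_i\,.
$$
A \emph{kernel} of degree $n\geq2$ is a symmetric meromorphic function $F$ on $Z_n$ with the
following property. There is an analytic curve $\Gamma\subset\mC^2$, possibly with infinitely
many components, such that $F$ is holomorphic wherever $k_I\notin\Gamma$ for all proper nonempty
subsets $I$. The corresponding functional is
$$
I_F=\sum_{k_1+\ldots+k_n=0}F(k_1,\ldots,k_n)S_{k_1}\cdots S_{k_n}\,.
$$
The mean value of every homogeneous expression built from $\omega$ by products and meromorphic
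multipliers has this form. Derivatives of any order and nested inverse Laplacians are allowed.
From (\ref{G}) we get $\p_tI_F=I_{\cD F}/(n+1)$, where
\begin{equation}\label{D}
\cD F(k_0,\ldots,k_n)=\sum_{i<j}G(k_i,k_j)\,
F(k_i+k_j,k_0,\ldots,\widehat{k_i},\ldots,\widehat{k_j},\ldots,k_n)\,.
\end{equation}
We call $F$ \emph{conserved} if $\cD F=0$ on $Z_{n+1}$. This identity holds whenever $I_F$ is
conserved on tori of all sizes, since the lattice configurations are then dense among the real
ones. If $J$ and $F$ are rational, one torus suffices by Zariski density. Different degrees are
conserved separately, because (\ref{eom}) is homogeneous.

For every finite set $I$ and every function $h$ we have
\begin{equation}\label{flux}
\sum_{i,j\in I,\ i<j}(k_i\times k_j)\bigl(h(k_j)-h(k_i)\bigr)=\sum_{j\in I}(k_I\times k_j)\,h(k_j)\,.
\end{equation}
Hence constant kernels are conserved. They give the Casimir functions, the mean values of
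$\omega^n$. The kernel $J$ of degree two gives the energy.

\subsection{The classification}

\begin{theor}\label{main}
Let $J$ be a nonconstant even meromorphic function on $\mC^2$. The following conditions are
equivalent:
\begin{enumerate}
\item[(i)] there is a nonconstant conserved kernel of some degree $n\geq3$;
\item[(ii)] there is a nonconstant conserved kernel of every degree $n\geq3$;
\item[(iii)] $J$ has the form (\ref{ell}) or (\ref{man}).
\end{enumerate}
For every $J$ the conserved kernels of degree two are the linear combinations of $1$ and $J$.
\end{theor}

\begin{cor}
Suppose in addition that $J$ is real and has no poles on $\mR^2\setminus\{0\}$. Then the energy
and the Casimir functions span all the conserved functionals $I_F$. This applies to every
symbol in (\ref{ex}).
\end{cor}
\begin{pf}
If $\ell$ is proportional to a real form, then (\ref{ell}) and (\ref{man}) have poles along a
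real line. Otherwise $\ell$ identifies $\mR^2$ with $\mC$. Then the values of (\ref{ell}) on
$\mR^2$ fill an open set and those of (\ref{man}) fill a circle, so they are not all real.
\end{pf}

\begin{rem}
The theorem does not cover branched symbols such as $|k|^{-1}$, non-polynomial integrals, or
kernels that are defined on a single lattice only. For the Euler equation it answers the
question of \cite{KMS} only in the class of conservation laws described above.
\end{rem}

The methods of \cite{ZS,MN} start from the dispersion law of the linear part, and (\ref{eom}) has
no linear part. We use shear flows instead. A conserved kernel gives an operator commuting with
the Rayleigh operator of every shear flow. If it is not a power of the Rayleigh operator, then
a long wave limit relates the level sets of $J$ to its poles, and this leads to (\ref{ell}).
If it is a power, then we obtain the rational case of (\ref{ell}) or the symbol (\ref{man}).

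In Section 2 we write down the conservation laws of the two families. In Section 3 we construct
the commuting operators. Sections 4 and 5 treat the two sides of the alternative, and the proof
of Theorem \ref{main} is completed at the end of Section 5.

\section{Integrable Symbols and Their Conservation Laws}

\subsection{Elliptic, trigonometric and rational symbols}

The next kernels are those of the traces of powers of the Lax operator of \cite{KLO}. The
Kronecker function $\phi$ is defined in the Appendix.

\begin{predl}\label{p21}
For the symbol (\ref{ell}), generic $w$ and $n\geq3$, the kernel
$F=\prod_{i=1}^n\phi(\ell(k_i),w)$ is conserved and nonconstant.
\end{predl}
\begin{pf}
Let $h(k)=(\p_x\log\phi)(\ell(k),w)$. By the addition formula (\ref{cal}),
$$
\cD F=-\beta\prod_{i=0}^n\phi(\ell(k_i),w)\sum_{i<j}(k_i\times k_j)\bigl(h(k_j)-h(k_i)\bigr)\,.
$$
The sum vanishes by (\ref{flux}). The kernel has a pole along $\ell(k_1)=0$.
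\end{pf}

\subsection{The Manakov symbol}

\begin{predl}\label{p22}
For the symbol (\ref{man}) and $n\geq3$, the kernel
$$
F=\sum_{\emptyset\neq I\subsetneq\{1,\ldots,n\}}(-1)^{|I|}\,\frac{\ell'(k_I)^{n-1}}{\ell(k_I)}
$$
is conserved and nonconstant.
\end{predl}
\begin{pf}
Write $x_I=\ell(k_I)$ and $m_I=\ell'(k_I)$. After rescaling $G$ by a constant we have
$k_i\times k_j=x_im_j-x_jm_i$. By (\ref{flux}), the sum of $G(k_i,k_j)$ over the pairs in $I$ is
$G_I=x_I\sum_{j\in I}m_j^2/x_j-m_I^2$. On $Z_{n+1}$ this gives
$G_{I^c}-G_I=-x_I\sum_{j=0}^nm_j^2/x_j$. Summing over the proper nonempty subsets of
$\{0,\ldots,n\}$, we find
$$
\cD F=\sum_I(-1)^{|I|}\frac{m_I^{n-1}}{x_I}\,(G_{I^c}-G_I)
=-\Bigl(\sum_{j=0}^n\frac{m_j^2}{x_j}\Bigr)\sum_I(-1)^{|I|}m_I^{n-1}\,.
$$
The empty and the full subsets may be added, since $m_I=0$ for them. The last sum is then a
difference of order $n+1$ of a polynomial of degree $n-1$, so it vanishes. The polar part of $F$
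along $x_1=0$ is $-2m_1^{n-1}/x_1$.
\end{pf}

\section{Shear Flows and Commuting Operators}

\subsection{Conventions}

From now on $F$ is a nonconstant conserved kernel of degree $n\geq2$, and $N=n-1$. We enlarge
$\Gamma$ so that it contains the poles of $J$ and $\Gamma=-\Gamma$. The word \emph{generic} means
outside a countable union of proper analytic subsets. For a direction $a=(1,\theta)$ and
$e=(0,1)$ we write
$$
k=xa+me\,,\qquad m=a\times k\,,
$$
\begin{equation}\label{fg}
f(x)=J(xa+me)\,,\qquad g(p)=J(pa)\,,\qquad v_p(x)=f(x)-g(p)\,.
\end{equation}
The dependence on $m$ is usually suppressed. For generic $a$ the line $\mC a$ meets $\Gamma$ in a
discrete set, and $f$ is nonconstant for generic $m$. There are two possibilities. Either the even
function $g$ has a pole of order $s\geq2$ at $p=0$ for generic $a$, or it is finite there for
generic $a$. We call $J$ \emph{singular} or \emph{regular} accordingly.

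We will restrict $F$ to linear spaces of configurations in which some vectors are multiples of $a$,
possibly repeated. On these spaces each proper partial sum ranges over $\mC a$ or over $\mC^2$.
Therefore the restriction is a meromorphic function on the whole space.

Consider finitely many meromorphic functions of $(\ve,z)$, not all zero. Their \emph{leading
coefficients} are the Laurent coefficients at the lowest power of $\ve$ that occurs in any of them.
These are meromorphic in $z$ and not all zero. Suppose that the functions satisfy a homogeneous
linear system with shifted arguments, whose coefficients and shifts are holomorphic at $\ve=0$.
Then the leading coefficients satisfy the system with $\ve=0$. Note also that all Laurent
coefficients are holomorphic at $z_0$ if the functions are holomorphic for small $\ve\neq0$ and
$z$ in a fixed neighborhood of $z_0$.

\begin{lem}\label{per}
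If $\gamma(x,q)$ is meromorphic on $\mC^2$ and $\gamma(x+q,q)=\gamma(x,q)$, then $\gamma$ does
not depend on $x$.
\end{lem}
\begin{pf}
Expand $\gamma=\sum q^\nu\gamma_\nu(x)$, and suppose that $\gamma_\nu$ is the first nonconstant
coefficient. The coefficient of $q^{\nu+1}$ in $\gamma(x+q,q)-\gamma(x,q)$ is $\gamma_\nu'\neq0$,
a contradiction.
\end{pf}

\subsection{The Rayleigh operator}

A shear flow $\omega=\sum_l(\eta_l/p_l)e^{ip_la\cdot{\bf x}}$ is a stationary solution of (\ref{eom}).
We treat its momenta $p_l$ and amplitudes $\eta_l$ as independent variables. Let $T_p$ be the shift
$x\mapsto x+p$. The finite sums $\sum_\bi\xi_\bi(x)\,\eta^\bi\,T_{\bi\cdot p}$, where $\bi$ is a
multi-index and the $\xi_\bi$ are meromorphic, form a ring of operators without zero divisors. Put
\begin{equation}\label{A}
W=\sum_l\eta_lT_{p_l}\,,\qquad U=\sum_l\eta_l\,g(p_l)T_{p_l}\,,\qquad
A=fW-U=\sum_l\eta_l\,v_{p_l}T_{p_l}\,.
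\end{equation}
The operator $mA$ is the transposed linearization of (\ref{G}) at the shear flow, and we call $A$
the \emph{Rayleigh operator}. The operators $U$ and $W$ commute. Hence $\widetilde A=Wf-U$ satisfies
\begin{equation}\label{AW}
\widetilde AW=WA\,.
\end{equation}
To a function $\Phi(x;p_1,\ldots,p_d)$, symmetric in the momenta, we assign the operator
$$
\Op\Phi=\sum_{l_1,\ldots,l_d}\Phi(x;p_{l_1},\ldots,p_{l_d})\,
\frac{\eta_{l_1}\cdots\eta_{l_d}}{p_{l_1}\cdots p_{l_d}}\;T_{p_{l_1}+\ldots+p_{l_d}}\,.
$$
On a flow with at least $d$ momenta it determines $\Phi$. In what follows $P$ stands for the sum of
the momenta $p_l$ that occur in a formula. Define
$$
K=\Op F(k,-k-Pa,p_1a,\ldots,p_{n-2}a)\,,\qquad
V=\frac1N\Op\bigl(P\,F(-Pa,p_1a,\ldots,p_Na)\bigr)\,.
$$
The coefficients of $V$ depend on neither $x$ nor $m$.

\begin{predl}\label{p31}
The operator $B=KW-V$ commutes with $A$.
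\end{predl}
\begin{pf}
Evaluate $\cD F=0$ at $(k,k',p_1a,\ldots,p_Na)$, where $k'=-k-Pa$. The function $G$ vanishes on two
multiples of $a$, and
$$
G(p_la,k)=mp_l\,v_{p_l}(x)\,,\qquad G(p_la,k')=-mp_l\,v_{p_l}(x+P)\,,\qquad
G(k,k')=mP\bigl(f(x+P)-f(x)\bigr)\,.
$$
Divide by $mN$ and apply $\Op$. The three kinds of terms give $AK-K\widetilde A+[V,f]=0$. Multiply
by $W$ on the right and use (\ref{AW}) together with $[V,f]W=[V,A]$. The result is $[A,KW-V]=0$.
\end{pf}

For the energy $B=A$, and for the Casimir functions $B=0$. The coefficients of $B$ are meromorphic
in $\theta$. So either $B\neq0$ for generic $a$, or $B=0$ for generic $a$. In the second case we need
another commuting operator.

\begin{predl}\label{p32}
Suppose that $B=0$ for generic $a$. Then for generic $a$ there are an integer $r$, $3\leq r\leq n$,
and a nonzero meromorphic function $\Phi$ of $x$, $m$, of $n-r$ momenta and of additional free
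parameters $x_i,\mu_i$ $(3\leq i\leq r)$, such that
$$
B^\flat=(\Op\Phi)\,T_Q\,W\,,\qquad Q=x_3+\ldots+x_r\,,
$$
commutes with $A$.
\end{predl}
\begin{pf}
Since $KW=V$, the coefficients of $K$ depend on neither $x$ nor $m$. Thus
$F(k,-k-Pa,p_1a,\ldots,p_{n-2}a)$ does not depend on $k$. By symmetry, at a generic collinear
configuration $dF$ vanishes on all the tangent vectors that move one $k_i$ and compensate it by
another $k_j$. These vectors span the tangent space of $Z_n$. Hence $F$ is constant on the
irreducible variety of collinear configurations. We subtract this constant from $F$.

Let $Z_{n,r}\subset Z_n$ be given by $k_{r+1},\ldots,k_n\in\mC a$. Now $F$ vanishes on $Z_{n,2}$, but
not on $Z_{n,n}$. Let $r\geq3$ be the least number such that $F\neq0$ on $Z_{n,r}$. Evaluate $\cD F=0$
at $(k_1,\ldots,k_r,p_1a,\ldots,p_{n-r+1}a)$. The pairs $(k_i,k_j)$ contribute nothing by the choice
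of $r$, and therefore
\begin{equation}\label{rleg}
\sum_{i=1}^r\sum_l m_ip_l\bigl(J(k_i)-g(p_l)\bigr)
F(k_1,\ldots,k_i+p_la,\ldots,k_r,p_1a,\ldots,\widehat{p_la},\ldots)=0\,.
\end{equation}
Put $k_1=xa+me$ and $k_i=x_ia+\ve\mu_ie$ for $i\geq3$. The vector $k_2$ is determined by the
vanishing of the total sum. Let $\Phi$ be the leading coefficient in $\ve$ of $F$ on $Z_{n,r}$. The
kernel is holomorphic at the generic points with $\ve=0$, also when momenta are repeated, so
$\Op\Phi$ is defined. At $\ve=0$ the terms with $i\geq3$ disappear from (\ref{rleg}), while $m_2=-m$
and $J(k_2)=f(x+P+Q)$. As in the previous proof, $K^\flat=(\Op\Phi)T_Q$ satisfies
$AK^\flat=K^\flat\widetilde A$. It remains to use (\ref{AW}).
\end{pf}

\subsection{The alternative}

We say that $F$ is \emph{of power type} in the direction $a$ if, on all shear flows,
\begin{equation}\label{power}
B=c(m)A^N
\end{equation}
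with a nonzero meromorphic function $c$.

\begin{predl}\label{p33}
Let $a$ be a generic direction in which $F$ is not of power type. On the flow with momenta
$p_0,\ldots,p_N$ there is a nonzero operator
$$
C=\sum_\bi\xi_\bi\,\eta^\bi\,T_{\bi\cdot p+Q}
$$
which commutes with $A$ and is homogeneous in $\eta_0,\ldots,\eta_N$. Either $Q$ is as in Proposition
\ref{p32} and $\deg C\leq N-1$, or $Q=0$, $\deg C=N$ and the monomial $\eta_0^N$ is absent.
\end{predl}
\begin{pf}
If $B=0$ for generic $a$, take $C=B^\flat$. Otherwise $B\neq0$. On a flow with one momentum $p$ we have
$$
B=\gamma(x,p)\,\eta^N\prod_{i=0}^{N-1}v_p(x+ip)\;T_{Np}=\gamma A^N
$$
with a meromorphic function $\gamma$. The relation $[A,B]=0$ says that $\gamma$ is $p$-periodic in $x$.
By Lemma \ref{per}, $\gamma=c(p,m)$. On the flow with $N+1$ momenta take $C=B-c(p_0,m)A^N$.
If $C=0$, then we put $\eta_0=0$ and get $B=c(p_0,m)A^N$ on the flow with momenta $p_1,\ldots,p_N$.
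So $c$ does not depend on $p_0$, and (\ref{power}) holds on all flows, contrary to the assumption.
\end{pf}

\section{Couette Limit and the Weierstrass Function}

In this section $a$ is a generic direction in which $F$ is not of power type.

\subsection{Long wave limit}

\begin{predl}\label{p41}
The symbol $J$ is singular. For generic $m$ there are meromorphic functions $b_1,\ldots,b_h$ of
$(x,q)\in\mC^2$, with $1\leq h\leq N$ and $b_h\neq0$, such that
\begin{equation}\label{rec}
\boxed{\p_xb_j(x)=b_{j-1}(x)\,v_q\bigl(x+(j-1)q\bigr)-v_q(x)\,b_{j-1}(x+q)}
\end{equation}
for $j=1,\ldots,h+1$, where $b_0=b_{h+1}=0$.
\end{predl}
\begin{pf}
In the operator $C$ of Proposition \ref{p33} put $p_0=\ve$. Put $\eta_0=1$ if $J$ is regular, and
$\eta_0=-1/(\ve g(\ve))$ if $J$ is singular. By homogeneity $C$ remains nonzero. The leading
coefficients in $\ve$ form a nonzero operator
$$
C_0=\sum_\bi\xi^0_\bi\,\eta^\bi\,T_{\bi\cdot p+Q}\,,
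$$
where now only $\eta_1,\ldots,\eta_N$ and $p_1,\ldots,p_N$ occur. In every term $\bi\cdot p+Q$ is a
nonzero linear form in the free parameters.

If $J$ is regular, then $C_0$ commutes with $f+\sum_{l\geq1}\eta_lv_{p_l}T_{p_l}$. A term of the lowest
degree in $\eta$ commutes with $f$. This gives $f(x+\bi\cdot p+Q)=f(x)$, so $f$ is constant, which is
false. Thus $J$ is singular.

Since $1/g(\ve)=O(\ve^2)$, we have $\eta_0v_\ve T_\ve=\ve^{-1}(1+O(\ve^2))T_\ve$. For any shift $R$,
$$
[\eta_0v_\ve T_\ve\,,\,\xi T_R]=\Bigl(\frac{\xi(x+\ve)-\xi(x)}{\ve}+O(\ve)\,\xi(x+\ve)+O(\ve)\,\xi(x)\Bigr)T_{R+\ve}\,.
$$
Therefore $C_0$ commutes with $\p_x+\sum_{l\geq1}\eta_lv_{p_l}T_{p_l}$.

Next put $p_l=q+\ve p_l'$ and, if $Q\neq0$, also $x_i=q/(r-2)+\ve x_i'$. Take the leading coefficients
in $\ve$ again. In the limit all $p_l$ are equal to $q$, and $Q$ is $0$ or $q$. Fix generic values of
$m$ and of the auxiliary parameters, and put $\eta_l=\lambda_l\eta$ with generic $\lambda_l$ subject
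to $\sum\lambda_l=1$. If $Q=q$, multiply the result by $\eta$. We obtain a nonzero operator
$\sum_{j=1}^hb_j\,\eta^jT_q^j$, with $h\leq N$, which commutes with
\begin{equation}\label{L}
L=\p_x+\eta\,v_qT_q\,.
\end{equation}
The coefficient of $\eta^j$ in the commutator is (\ref{rec}).
\end{pf}

Up to normalization, (\ref{L}) is the Rayleigh operator of the Couette flow perturbed by one harmonic.

\subsection{Zeros and poles}

We now read the recursion (\ref{rec}) from both ends. The lower end locates the poles of the $b_j$.
The upper end says that a logarithmic derivative is a finite difference. The residue count used
below is the familiar obstruction to summability, cf. \cite{CS}.

\begin{lem}\label{zp}
For generic $m$, every local holomorphic solution $x(q)$ of $f(x)=g(q)$ has the form $x(q)=z+\nu q$,
where $z$ is a pole of $f$ and $\nu$ is a nonzero integer.
\end{lem}
\begin{pf}
Write $v=v_q$. The equation (\ref{rec}) with $j=h+1$ and Lemma \ref{per} give
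$$
b_h=\gamma(q)\prod_{i=0}^{h-1}v(x+iq)\,,\qquad\gamma\neq0\,.
$$
Define $\chi$ by $b_{h-1}=\chi\gamma\prod_{i=0}^{h-2}v(x+iq)$. Then (\ref{rec}) with $j=h$ becomes
\begin{equation}\label{sum}
\p_x\log b_h=\chi(x)-\chi(x+q)\,.
\end{equation}
Choose a closed disc $\Delta$ with center $q_0\neq0$ on which $x(q)$ and $g$ are holomorphic and $g$ is
injective. Put $y_i(q)=x(q)+iq$ for $i\in\mZ$. If some $y_i$ is identically equal to a pole of $f$,
then we are done, and $\nu=-i\neq0$ because $g$ is finite on $\Delta$. Suppose that this does not happen.

Let $E$ be the set of those $i$ for which $f(y_i(q))=g(q)$ identically. It contains $0$. We claim that
the elements of $E$ of large modulus are more than $h$ apart. Indeed, let $i,i'\in E$ and
$0<|i'-i|\leq h$. The equation $y_{i'}(q)=y_i(q_0)$ reads
$$
i'(q-q_0)+\bigl[x(q)-x(q_0)+(i'-i)q_0\bigr]=0\,.
$$
The bracket is bounded on $\Delta$ independently of $i,i'$. For large $|i'|$ Rouch\'e's theorem gives a
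root $q\in\Delta$. Then $g(q)=f(y_{i'}(q))=f(y_i(q_0))=g(q_0)$. Hence $q=q_0$ and $(i'-i)q_0=0$, which
is false. This proves the claim. Consequently there are integers $i_-\leq0<i_+$ such that $E$ contains
none of the numbers $i_\pm+i$ with $0\leq i\leq h-2$.

Fix a generic $q\in\Delta$. Then $v$ is holomorphic at all the points $y_i$, and it vanishes at $y_i$
exactly for $i\in E$. By (\ref{rec}) and induction on $j$, starting from $b_0=0$, all the $b_j$ are
holomorphic at these points. Hence $\chi$ is holomorphic at $y_{i_-}$ and at $y_{i_+}$. Add the residues
of (\ref{sum}) at $y_i$ for $i_-\leq i<i_+$:
$$
\sum_{i_-\leq i<i_+}{\rm ord}_{y_i}b_h={\rm res}_{y_{i_-}}\chi-{\rm res}_{y_{i_+}}\chi=0\,.
$$
All the orders on the left are nonnegative, and the order at $y_0$ is positive. This is a contradiction.
\end{pf}

\subsection{Reconstruction of the symbol}

\begin{predl}\label{p42}
If $F$ is not of power type in two generic directions, then $J$ has the form (\ref{ell}).
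\end{predl}
\begin{pf}
The functions $f$ and $g$ are nonconstant, so by Picard's theorem $f(x)=g(q)$ has local holomorphic
solutions. By Lemma \ref{zp}, for generic $m$ there are a pole $z$ of $f$ and an integer $\nu\neq0$ with
$f(z+\nu q)=g(q)$ for all $q$. For generic $m$ the poles of $f$ lie on countably many holomorphic graphs
$z=z(m)$ over discs. One graph and one value of $\nu$ occur for uncountably many $m$, and hence for all
$m$ in a disc. There we have
$$
J(xa+me)=g\Bigl(\frac{x-z(m)}{\nu}\Bigr)\,.
$$
Thus the meromorphic map $k\mapsto[dJ(k)]\in\mP^1$ is invariant under translations along $a$. The same
holds for the second direction, so this map is constant. It follows that $J(k)=g(\ell(k))$ for a linear
form $\ell$ with $\ell(a)=1$. In particular, $f$ is a translate of $g$.

Let $g(x_0)=g(q_0)$ be a finite noncritical value of $g$. Lemma \ref{zp} gives $x_0=z+\nu q_0$, where
$g(z+\nu q)=g(q)$ identically. If $\nu\neq\pm1$, the Laurent expansion at the fixed point of
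$q\mapsto z+\nu q$ shows that $g$ is constant. So $\nu=\pm1$. Since $g$ is even, $z$ belongs to the group
$\Lambda$ of periods of $g$. We conclude that $x_0\equiv\pm q_0 \bmod\Lambda$.

The function $1/\wp_\Lambda$ identifies $(\mC/\Lambda)/\{\pm1\}$ with $\mP^1$ if $\Lambda$ has rank two,
and with $\mC$ otherwise. On this quotient $g$ is meromorphic and takes a generic value at most once.
Hence it is a M\"obius function of $1/\wp_\Lambda$. As $g$ has a pole at the origin,
$g=\alpha+\beta\wp_\Lambda$.
\end{pf}

\section{Powers of the Rayleigh Operator}

\subsection{The kernel near a single harmonic}

\begin{lem}\label{l51}
Let $F$ be of power type in a generic direction $a$, and put $y(p)=F(-Npa,pa,\ldots,pa)$. Then
\begin{equation}\label{one}
F\bigl(k,-k-(n-2)pa,pa,\ldots,pa\bigr)=y(p)+p^{n-2}c(m)\prod_{i=0}^{n-2}\bigl(J(k+ipa)-J(pa)\bigr)\,.
\end{equation}
If $g$ is nonconstant, then $c$ does not depend on $m$.
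\end{lem}
\begin{pf}
The formula is (\ref{power}) on the flow with one momentum. For the second statement take two momenta
with $\eta_1=1$, $\eta_2=-1$, and apply (\ref{power}) to the constant function $1$. We have $W1=0$ and
$A1=g(p_2)-g(p_1)$. Hence $c(m)(g(p_2)-g(p_1))^N=-V1$, and the right-hand side does not depend on $m$.
\end{pf}

\begin{predl}\label{p51}
Every conserved kernel of degree two is a linear combination of $1$ and $J$.
\end{predl}
\begin{pf}
Let $F(k)=F(k,-k)$ be nonconstant. In Proposition \ref{p41} we would have $h=1$. Then (\ref{rec}) gives
$\p_xb_1=0$ and $f(x+q)=f(x)$, which is impossible. So $F$ is of power type in generic directions. By
(\ref{one}), the quotient
$$
\frac{F(k)-F(k')}{J(k)-J(k')}
$$
is invariant under $k\mapsto k+tk'$ and under $k'\mapsto tk'$. It is also symmetric in $k,k'$. These
transformations generate a group that acts transitively on the bases of $\mC^2$. Hence the quotient is
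constant.
\end{pf}

\subsection{Singular symbols: the rational case}

\begin{predl}\label{p52}
Let $J$ be singular, and let $n\geq3$ be the least degree of a nonconstant conserved kernel $F$, degree
two being left aside. If $F$ is of power type in generic directions, then $J=\alpha+\beta/\ell^2$.
\end{predl}
\begin{pf}
By Lemma \ref{l51}, $c$ is a nonzero constant for each generic $a$.

\emph{Step 1: $n=3$.} Suppose that $n\geq4$. For $(k_1,\ldots,k_N)\in Z_N$ expand
$$
F\Bigl(\ve a,k_1-\frac{\ve a}N,\ldots,k_N-\frac{\ve a}N\Bigr)
=\sum_{\nu\geq\nu_0}\ve^\nu F_\nu(k_1,\ldots,k_N)\,,\qquad F_{\nu_0}\neq0\,.
$$
Each $F_\nu$ is a kernel of degree $N$ with the same curve $\Gamma$. Take (\ref{power}) on the flow with
momenta $p_0=\ve$, $p_1=p$. Its coefficient of $\eta_0\eta_1^{N-1}$ gives
$$
F(k,k',\ve a,pa,\ldots,pa)=y_1(\ve,p)-\frac{n-1}{n-2}\,c\,p^{n-3}\,\ve g(\ve)\prod_{i=0}^{n-3}v_p(x+ip)+O(\ve^{2-s})\,,
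$$
where $k'$ is fixed by the vanishing of the sum and $y_1$ does not depend on $k$. The product depends on
$x$, for otherwise $f(x+(n-2)p)=f(x)$. Since $\ve g(\ve)$ has order $\ve^{1-s}$, some $F_\nu$ with
$\nu\leq1-s$ is nonconstant.

Now evaluate $\cD F=0$ at $(\ve a,k_1-\ve a/n,\ldots,k_n-\ve a/n)$ with $(k_1,\ldots,k_n)\in Z_n$. The pairs
containing $\ve a$ contribute
$$
\ve\sum_jm_j\bigl(J(k_j)-g(\ve)+O(\ve)\bigr)\bigl(F(k_1,\ldots,k_n)+O(\ve)\bigr)=O(\ve^{2-s})\,,
$$
because $\sum m_j=0$. The other pairs contribute $\ve^{\nu_0}\cD F_{\nu_0}+O(\ve^{\nu_0+1})$. As
$\nu_0\leq1-s$, the kernel $F_{\nu_0}$ is conserved. By the minimality of $n$ it is a constant
$\gamma\neq0$, and therefore $\nu_0\leq-s$. So the terms of order $\ve^{\nu_0+1}$ also come only from the
other pairs. Using (\ref{flux}) for the constant $\gamma$, we get
$$
\cD F_{\nu_0+1}=\gamma\sum_jm_jJ(k_j)\,.
$$
Put $k_j=t_ju$, where $u$ is another generic direction. The left-hand side vanishes, since all the cross
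products do. The right-hand side is $\gamma\,(a\times u)\sum t_jJ(t_ju)$, and it has a pole at $t_1=0$.
This contradiction shows that $n=3$.

\emph{Step 2: the cubic kernel.} For $k_1+k_2+k_3=0$ the formula (\ref{one}) becomes
\begin{equation}\label{cubic}
F(k_1,k_2,k_3)=Y(k_1)+\kappa(k_1)\bigl(J(k_2)-J(k_1)\bigr)\bigl(J(k_3)-J(k_1)\bigr)\,.
\end{equation}
Here $Y(k)=F(k,k,-2k)$, and $\kappa(pa)=pc$ is a nonzero meromorphic function, homogeneous of degree one.
Compute $F(\ve u,k,-k-\ve u)$ from (\ref{cubic}) twice, first with $k_1=\ve u$ and then with $k_1=k$:
\begin{align*}
F&=y_2(\ve,u)-2\ve J(\ve u)\,\kappa(u)J(k)+O(\ve^{2-s})\,,\\
F&=\ve J(\ve u)\,\kappa(k)\,\p_uJ(k)+O(\ve^{2-s})\,.
\end{align*}
The function $y_2$ does not depend on $k$. Consequently
$$
\kappa(k)\,\p_uJ(k)+2\kappa(u)J(k)=\rho(u)
$$
for some function $\rho$. The first term is linear in $u$, and the functions $1$ and $J$ are linearly
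independent. Hence $\kappa$ and $\rho$ are linear forms. With $\ell=\kappa$ the relation reads
$d(\ell^2J)=\ell\,d\rho$. The right-hand side is closed only if $\rho=2\alpha\ell$ for a constant $\alpha$.
Then $\ell^2J=\alpha\ell^2+\beta$.
\end{pf}

\subsection{Regular symbols: the Manakov case}

Let $J$ be regular and $n\geq3$, and fix a generic direction $a$. By Proposition \ref{p41}, $F$ is of power
type in this direction. Adding a constant to $J$ does not change $G$ or $A$, so we may assume that $g(0)=0$.
On $Z_3$ write $J_i=J(k_i)$ and
$$
\Omega=m_1J_1+m_2J_2+m_3J_3\,.
$$
The next statement is a three-wave resonance condition of the kind studied in \cite{ZS}.

\begin{lem}\label{res}
Consider a point of $Z_3$ at which $k_i\notin\Gamma$, $m_i\neq0$ and $c(m_i)\neq\infty$ for all $i$, and at
which $k_1\times k_2\neq0$ and $J_1\neq J_2$. If $\Omega=0$ at this point, then
\begin{equation}\label{reso}
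\sum_{i=1}^3m_i\,c(m_i)\,J_i^N=0\,.
\end{equation}
\end{lem}
\begin{pf}
First, $\Omega$ is not identically zero. Otherwise $m_1\p_aJ(k_1)=m_2\p_aJ(k_2)$, and putting $m_2=0$ we get
$\p_aJ=0$.

For fixed $\ve$ the kernel $F-y(\ve)$ is conserved. Apply (\ref{D}) to it at the configuration that consists
of the three vectors $k_i-\frac{n-2}3\ve a$ and of $n-2$ copies of $\ve a$. By (\ref{one}), the pairs among
the first three vectors contribute $\ve^{n-2}\Theta+O(\ve^{n-1})$, where
$$
\Theta=(k_1\times k_2)\sum_{\rm cyclic}(J_2-J_1)\,c(m_3)\,J_3^N\,.
$$
The remaining nonzero terms involve the function
$$
F\bigl(k_1-\tfrac{n-3}3\ve a,\,k_2-\tfrac{n-3}3\ve a,\,k_3-\tfrac{n-3}3\ve a,\,\ve a,\ldots,\ve a\bigr)-y(\ve)
=\sum_\nu\ve^\nu\Psi_\nu(k_1,k_2,k_3)
$$
with arguments shifted by $O(\ve)$. If $\Psi_\nu$ is its first nonzero coefficient, then their sum starts with
$(n-2)\ve^{\nu+1}\Omega\Psi_\nu$. Hence $\nu\geq n-3$ and
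$$
\Theta=-(n-2)\,\Omega\,\Psi_{n-3}\,.
$$
The coefficient $\Psi_{n-3}$ is holomorphic wherever all $k_i\notin\Gamma$. So $\Theta=0$ at our point. The
equations $\sum m_i=0$ and $\Omega=0$ show that $(J_3-J_2,\,J_1-J_3,\,J_2-J_1)$ is a nonzero multiple of
$(m_1,m_2,m_3)$. This turns $\Theta=0$ into (\ref{reso}).
\end{pf}

\begin{predl}\label{p53}
If $J$ is regular and there is a nonconstant conserved kernel of degree $n\geq3$, then $J$ has the form
(\ref{man}).
\end{predl}
\begin{pf}
\emph{Step 1: $J$ is homogeneous of degree zero.} Otherwise $g$ is nonconstant for generic $a$, and $c$ is
constant by Lemma \ref{l51}. Take generic $p_i$ with $p_1+p_2+p_3=0$, and put $g_i=g(p_i)$ and
$k_i=p_ia+\ve\mu_ie$ with $\sum\mu_i=0$. The $g_i$ are distinct. By the implicit function theorem, the
equation $\Omega/\ve=0$ has a solution $\mu(\ve)$ with
$$
\mu(0)=(g_3-g_2,\ g_1-g_3,\ g_2-g_1)\,.
$$
Along it $k_1\times k_2=\ve\sum p_ig_i+O(\ve^2)$. The sum $\sum p_ig_i$ is nonzero, since otherwise $pg(p)$
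would be additive and $g$ constant. So Lemma \ref{res} applies for small $\ve\neq0$, and in the limit
$$
(g_3-g_2)g_1^N+(g_1-g_3)g_2^N+(g_2-g_1)g_3^N=0\,.
$$
Up to sign, the left-hand side is the Vandermonde determinant of $g_1,g_2,g_3$ times their complete symmetric
polynomial of degree $N-2$. As $p_3\to0$, this polynomial tends to $(N-1)g_1^{N-2}\neq0$. This is a contradiction.

\emph{Step 2: $J$ has degree one.} Now $J$ is a rational function on $\mP^1$. Suppose that its degree is at least
two. For generic $a$ the value $J(a)=0$ is noncritical. It is also taken at a second direction $z_0a+e$, and this
direction is not tangent to $\Gamma$ at the origin. We have $J(xa+me)=\lambda m/x+O(m^2)$ with $\lambda\neq0$.
For generic $x$ and generic $\mu_i$ with $\sum\mu_i=0$ put
$$
k_1=xa+\ve\mu_1e\,,\qquad k_3=\ve\mu_3(za+e)\,,\qquad k_2=-k_1-k_3\,.
$$
At $\ve=0$ the equation $\Omega/\ve=0$ has the simple root $z=z_0$, which extends to a root $z(\ve)$. Along it
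$$
(J_1,J_2,J_3)=\frac{\ve\lambda}x\,(\mu_1,\,-\mu_2,\,\mu_1-\mu_2)+O(\ve^2)\,,\qquad
k_1\times k_2=\ve x(\mu_1+\mu_2)+O(\ve^2)\,.
$$
Thus Lemma \ref{res} applies for small $\ve\neq0$. Let $M\in\mZ$ be the order of $mc(m)$ at $m=0$. The leading
term of (\ref{reso}) gives
$$
\mu_1^{M+N}+(-1)^N\mu_2^{M+N}=-(-\mu_1-\mu_2)^M(\mu_1-\mu_2)^N\,.
$$
Put $\mu_2=1$. The right-hand side has a zero of exact order $N\geq2$ at $\mu_1=1$. The left-hand side is either
constant or has a nonzero derivative there. This is impossible. Hence $J$ has degree one, that is, $J=\ell'/\ell$.
\end{pf}

\subsection{Proof of Theorem \ref{main}}

The statement about degree two is Proposition \ref{p51}. Propositions \ref{p21} and \ref{p22} show that (iii)
implies (ii), and (ii) clearly implies (i).

Assume (i), and take a nonconstant conserved kernel $F$ of the least degree $n\geq3$. If $J$ is regular, then it
has the form (\ref{man}) by Proposition \ref{p53}. Let $J$ be singular. If $F$ is not of power type in two generic
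directions, then $J$ has the form (\ref{ell}) by Proposition \ref{p42}. Otherwise we discard at most one more
direction, and $F$ is of power type in all generic directions. Proposition \ref{p52} then gives
$J=\alpha+\beta/\ell^2$, which is the rational case of (\ref{ell}). \hfill$\blacksquare$

\section{Appendix: Elliptic Functions}

Let $\Lambda\subset\mC$ be a discrete subgroup. We define $\wp=\wp_\Lambda$ and the Kronecker function $\phi$ by
the following table, in which $\sigma$ is the Weierstrass sigma function.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
$\Lambda$ & $\wp(x)$ & $\phi(x,w)$\\
\hline\hline
rank two & $-\p_x^2\log\sigma(x)$ & $\sigma(x+w)/\bigl(\sigma(x)\sigma(w)\bigr)$\\
\hline
$(\pi/\lambda)\mZ$ & $\lambda^2/\sin^2\lambda x$ & $\lambda(\cot\lambda x+\cot\lambda w)$\\
\hline
$0$ & $1/x^2$ & $1/x+1/w$\\
\hline
\end{tabular}
\end{center}
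In all three cases $\phi(x)=\phi(x,w)$ satisfies the Calogero functional equation \cite{Ca,Kr}
\begin{equation}\label{cal}
\phi(x)\phi'(y)-\phi'(x)\phi(y)=\bigl(\wp(x)-\wp(y)\bigr)\phi(x+y)\,.
\end{equation}

\end{document}
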